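\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}

\begin{document}

\title{Kinetic energy estimated by circular projection of vorticity and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp bounds, due to Cie\'slak, Oleszkiewicz, Preisner and Szuma\'nska, for the local kinetic energy of a planar flow whose vorticity is a nonnegative measure with $\w(B(0,r))=cr^\alpha$, $0<\alpha<1$. By Parseval's identity, rotating every vortex about the origin onto one half-line cannot decrease the energy in a disc centered at the origin. The resulting flow has speed equal to a constant times $|z|^{\alpha-1}$, which gives the upper bound. The lower bound is the contribution of the zeroth Fourier coefficient. The argument also identifies all maximizers and yields the limits of Kaden's spirals at times zero and infinity.
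\end{abstract}

\section{Introduction}\label{intro}

This note concerns the kinetic energy of planar vortex sheets of infinite total circulation. The vorticity will be a nonnegative Borel measure $\w$ on $\R^2=\CC$ such that, for some $c>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{power}
\w(B(0,r))=cr^\alpha\qquad\text{for all } r>0.
\end{equation}
Kaden's spirals \cite{kaden} are the standard example. The velocity is given by the Biot--Savart law, and the quantity to be estimated is its energy in a disc:
\begin{equation}\label{BS}
v(z)=\frac{1}{2\pi}\int_\CC\frac{i}{\overline{z-u}}\,d\w(u),
\qquad
E_r(\w)=\int_{B(0,r)}|v(z)|^2\,dz .
\end{equation}

Cie\'slak and Szuma\'nska \cite{CS} showed that compactly supported parts of such measures belong to $H^{-1}(\R^2)$; see Jamr\'oz \cite{jamroz} for more general radial distributions of mass. The whole measure was treated by Cie\'slak, Oleszkiewicz, Preisner and Szuma\'nska. Their main theorem \cite[Theorem 1.1]{COPS}, which we prove anew, is the following.

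\begin{thm}\label{main}
If a nonnegative measure $\w$ satisfies \eqref{power} with $\alpha\in(0,1)$, then
\begin{equation}\label{mainest}
\frac{c^2}{4\pi\alpha}\,r^{2\alpha}\le E_r(\w)\le\frac{c^2\alpha\pi}{4\sin^2(\pi\alpha)}\,r^{2\alpha},\qquad r>0.
\end{equation}
\end{thm}

As in \cite{COPS}, we work with averages over circles,
\begin{equation}\label{radial}
A_r(\w)=\frac1{2\pi}\int_0^{2\pi}|v(re^{i\theta})|^2\,d\theta,
\qquad\text{so that}\qquad
E_r(\w)=2\pi\int_0^rA_s(\w)\,s\,ds.
\end{equation}
Our tool is a comparison between $\w$ and its \emph{circular projection} $\w^*$, the image of $\w$ under the map $u\mapsto|u|$. We regard $\w^*$ as a measure on $\CC$ carried by the half-line $[0,\infty)$. The comparison needs only the assumption
\begin{equation}\label{growth}
\int_\CC\frac{d\w(u)}{1+|u|}<\infty,
\end{equation}
which $\w^*$ inherits from $\w$.

\begin{thm}\label{compare}
If a nonnegative measure $\w$ satisfies \eqref{growth}, then for a.e.\ $r>0$
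\begin{equation}\label{compareest}
\left(\frac{\w(B(0,r))}{2\pi r}\right)^2\le A_r(\w)\le A_r(\w^*),
\end{equation}
where the averages are allowed to be infinite.
\end{thm}

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{COPS}. It begins by squaring the Biot--Savart integral, which turns $A_r(\w)$ into a triple integral. Handling that integral requires a weighted estimate on almost every circle, the evaluation of a two-point kernel in three cases, and three corollaries of these facts \cite[Lemmas 3.2, 3.3, Corollaries 3.4--3.6]{COPS}. The kernel is then expanded in series, with two more convergence estimates, to give a formula for $A_r(\w)$ in terms of moments of $\w$. Finally the moments are bounded by explicit power integrals and the resulting series is summed.

We avoid these steps by two changes. First, we take the Fourier coefficients of the velocity before squaring anything. They are linear in $\w$, so one application of Fubini's theorem suffices, and it is justified by the local integrability of $1/|z|$. Second, we neither evaluate nor sum the bounds for the coefficients. We recognize them as the coefficients of the flow generated by $\w^*$, whose speed is known at every point off the half-line.

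The ingredients have earlier sources. The geometric expansion of the kernel and the triangle inequality for moments are used in \cite{COPS}, where the half-line sheet is also shown to be extremal. Theorem \ref{compare} is not stated there, though it could be deduced from the moment formula. The half-line flow is studied further in \cite{BCS}. Splitting a Cauchy transform into angular modes is standard; see \cite{kalaj} for a recent instance. Our scheme is borrowed from the Fourier series method for meromorphic functions of Rubel and Taylor \cite{RT}, and most directly from Miles and Shea \cite{MS}. They majorize the Fourier coefficients of $\log|f|$ using only the moduli of the zeros and poles and then apply Parseval's identity, with extremal functions whose zeros lie on a ray. No result of these papers is used below.

Section \ref{vv} checks that the velocity is well defined. In Section \ref{kinen} we first deduce Theorem \ref{main} from Theorem \ref{compare} and then prove the latter. The proof of the main theorem ends with Subsection \ref{core}, and the rest of the note consists of by-products.

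We close the introduction by noting that \eqref{power} determines the projection. It gives $\w^*([0,r))=cr^\alpha$ for all $r>0$, so $\w^*$ is the measure
\begin{equation}\label{w0}
d\w_0(s)=c\alpha s^{\alpha-1}\,ds\qquad\text{on the half-line }(0,\infty).
\end{equation}
In particular \eqref{power} implies \eqref{growth}, since the integral there equals $c\alpha\int_0^\infty s^{\alpha-1}(1+s)^{-1}\,ds<\infty$.

\medskip
\noindent{\bf Notation.} Discs $B(0,r)$ are open, and $dz$ denotes planar Lebesgue measure. Non-integer powers are principal branches. Statements in \cite{COPS} are numbered as in the arXiv version.

\section{Vorticity and velocity}\label{vv}

The following standard fact shows that the integral defining $v$ converges absolutely almost everywhere.

\begin{lem}\label{good}
If a nonnegative measure $\w$ satisfies \eqref{growth}, then for a.e.\ $r>0$
\begin{equation}\label{goodr}
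\w(\{|u|=r\})=0\qquad\text{and}\qquad\int_0^{2\pi}\!\!\int_\CC\frac{d\w(u)}{|re^{i\theta}-u|}\,d\theta<\infty.
\end{equation}
\end{lem}

\begin{proof}
Since $\w$ is finite on discs, only countably many circles $\{|u|=r\}$ carry mass. Fix $R>0$. The integral $\int_{B(0,R)}|z-u|^{-1}dz$ is at most $\int_{B(0,3R)}|z|^{-1}dz=6\pi R$ if $|u|\le2R$, and at most $2\pi R^2/|u|$ if $|u|>2R$. Hence it is at most $C_R/(1+|u|)$. Integrating against $d\w(u)$ and writing $z$ in polar coordinates, we obtain from Tonelli's theorem the second condition in \eqref{goodr} for a.e.\ $r<R$.
\end{proof}

\section{Kinetic energy}\label{kinen}

Granting Theorem \ref{compare}, it remains only to find the speed of the half-line flow. Euler's integral $\int_0^\infty s^{\alpha-1}(1+s)^{-1}ds=\pi/\sin(\pi\alpha)$, valid for $0<\alpha<1$ (see \cite[Chapter 6]{SS}), gives
\begin{equation}\label{euler}
\int_0^\infty\frac{s^{\alpha-1}}{s-z}\,ds=\frac{\pi}{\sin(\pi\alpha)}\,(-z)^{\alpha-1},\qquad z\in\CC\setminus[0,\infty).
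\end{equation}
Indeed, for $z<0$ this follows by rescaling $s$, and both sides are holomorphic in $z$.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\w^*=\w_0$. By \eqref{BS}, \eqref{w0} and \eqref{euler}, the velocity $v_0$ generated by $\w_0$ satisfies
\[
|v_0(z)|=\frac{c\alpha}{2\sin(\pi\alpha)}\,|z|^{\alpha-1},\qquad z\in\CC\setminus[0,\infty).
\]
Thus \eqref{compareest} reads
\begin{equation}\label{Aest}
\frac{c^2}{4\pi^2}\,s^{2\alpha-2}\le A_s(\w)\le\frac{c^2\alpha^2}{4\sin^2(\pi\alpha)}\,s^{2\alpha-2}\qquad\text{for a.e. } s>0.
\end{equation}
Insert this in \eqref{radial}. Since $2\pi\int_0^rs^{2\alpha-1}ds=\pi r^{2\alpha}/\alpha$, we get \eqref{mainest} for every $r>0$.
\end{proof}

\subsection{Proof of Theorem \ref{compare}}\label{core}

Recall that Parseval's identity holds for every integrable function on the circle, both sides being possibly infinite. (If the Fourier coefficients are square summable, the Riesz--Fischer and uniqueness theorems show that the function is in $L^2$.)

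Fix $r$ such that \eqref{goodr} holds for both $\w$ and $\w^*$. By Lemma \ref{good}, almost every $r$ will do. Write $z=re^{i\theta}$ and consider the integrable function
\[
F(\theta)=\int_\CC\frac{z}{z-u}\,d\w(u),\qquad\text{for which}\quad|F(\theta)|=2\pi r\,|v(re^{i\theta})|.
\]
For each fixed $u$ with $|u|\ne r$, the integrand is the sum of a geometric series that converges uniformly in $\theta$:
\[
\frac{z}{z-u}=\sum_{n\ge0}\Big(\frac ur\Big)^ne^{-in\theta}\quad(|u|<r),
\qquad
\frac{z}{z-u}=-\sum_{n<0}\Big(\frac ur\Big)^ne^{-in\theta}\quad(|u|>r).
\]
By \eqref{goodr} and Fubini's theorem, the Fourier coefficients $\frac1{2\pi}\int_0^{2\pi}F(\theta)e^{in\theta}d\theta$ may be computed under the integral in $u$. They therefore equal
\begin{equation}\label{coef}
a_n(r,\w):=
\begin{cases}
\displaystyle\phantom{-}\int_{|u|<r}(u/r)^n\,d\w(u),&n\ge0,\\[4mm]
\displaystyle-\int_{|u|>r}(u/r)^n\,d\w(u),&n<0,
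\end{cases}
\end{equation}
and Parseval's identity gives
\begin{equation}\label{parseval}
(2\pi r)^2A_r(\w)=\sum_{n\in\Z}|a_n(r,\w)|^2.
\end{equation}
The same holds for $\w^*$. The term $n=0$ equals $\w(B(0,r))^2$, which proves the first inequality in \eqref{compareest}. Passing from $\w$ to $\w^*$ replaces each integrand in \eqref{coef} by its modulus, so
\begin{equation}\label{major}
|a_n(r,\w)|\le|a_n(r,\w^*)|,\qquad n\in\Z.
\end{equation}
Together with \eqref{parseval}, this proves the second inequality. \qed

\begin{rem}\label{moments}
After division by $r^2$, identity \eqref{parseval} is the moment formula of \cite[Theorem 1.2]{COPS}, under the same hypothesis \eqref{growth}. Since $F$ and $a_n$ are linear in $\w$, the proof of \eqref{parseval} applies unchanged to a difference of two measures satisfying \eqref{growth}. This is \cite[Corollary 3.8]{COPS}.
\end{rem}

\subsection{Minimizer and maximizers}\label{extremal}

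Both constants in \eqref{mainest} are attained, as was shown in \cite{COPS}. For the upper one this is now automatic, because we computed it as the energy of $\w_0$. For the lower one take the rotation invariant measure
\[
d\w_\infty(u)=\frac{c\alpha}{2\pi}\,|u|^{\alpha-2}\,du.
\]
It satisfies \eqref{power}, and $a_n(r,\w_\infty)=0$ for $n\ne0$, so only the term $n=0$ remains in \eqref{parseval}. The proof also shows that the maximizer is unique up to rotation.

\begin{prop}\label{unique}
Let a nonnegative measure $\w$ satisfy \eqref{power} with $\alpha\in(0,1)$, and let $R>0$. Then $E_R(\w)=E_R(\w_0)$ if and only if $\w$ is a rotation of $\w_0$ about the origin.
\end{prop}

\begin{proof}
Rotations preserve $E_R$. Conversely, if $E_R(\w)=E_R(\w_0)$, then for a.e.\ $r<R$ equality holds in \eqref{major} for all $n$. For $n=-1$ this says that
\[
\Big|\int_{|u|>r}u^{-1}\,d\w(u)\Big|=\int_{|u|>r}|u|^{-1}\,d\w(u),
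\]
so $u/|u|$ is constant $\w$-a.e.\ on $\{|u|>r\}$. Letting $r\to0$ and using $\w(\{0\})=0$, we see that $\w$ is carried by a single half-line from the origin. Hence it is a rotation of $\w^*=\w_0$.
\end{proof}

\section{Application to Kaden spirals}\label{Kaden}

Let $\mu\in(1/2,1)$, $\alpha=2-1/\mu$ and $c=1$. The vorticity $\w_t$ of Kaden's spiral at time $t>0$ is the image of the measure $\alpha s^{\alpha-1}ds$ on $(0,\infty)$ under the map
\[
s\mapsto s\exp\Big(\frac{it}{2\pi}\,s^{-1/\mu}\Big);
\]
see \cite[Section 4]{COPS}. For $t=0$ this formula returns $\w_0$, and for $t=\infty$ we use the measure $\w_\infty$ defined above. Let $v_t$ be the velocity generated by $\w_t$. The next statement combines \cite[Propositions 4.4--4.6]{COPS}. The proofs there also give a rate of convergence as $t\to\infty$, which ours does not.

\begin{prop}\label{kaden}
For every $R>0$, the map $t\mapsto v_t$ is continuous from $[0,\infty]$ to $L^2(B(0,R))$. In particular, $E_R(\w_t)$ tends to the upper bound in \eqref{mainest} as $t\to0$, and to the lower bound as $t\to\infty$.
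\end{prop}

\begin{proof}
By \eqref{radial} and Remark \ref{moments}, for $t,\tau\in[0,\infty]$,
\begin{equation}\label{diff}
\int_{B(0,R)}|v_t-v_\tau|^2\,dz=\frac1{2\pi}\int_0^R\sum_{n\in\Z}|a_n(r,\w_t)-a_n(r,\w_\tau)|^2\,\frac{dr}r.
\end{equation}
Every $\w_t$ has circular projection $\w_0$. By \eqref{major}, the terms in \eqref{diff} are at most $4|a_n(r,\w_0)|^2$, and this majorant makes the right-hand side equal to $4E_R(\w_0)<\infty$. By dominated convergence, it suffices to show that $t\mapsto a_n(r,\w_t)$ is continuous on $[0,\infty]$ for fixed $n$ and $r$.

For $n=0$ this function is the constant $r^\alpha$. For $n\ne0$ and finite $t$,
\[
a_n(r,\w_t)=\pm\alpha\int_I(s/r)^n\,s^{\alpha-1}\exp\Big(\frac{int}{2\pi}\,s^{-1/\mu}\Big)\,ds,
\]
where $I=(0,r)$ if $n>0$ and $I=(r,\infty)$ if $n<0$. The integral converges absolutely. After the substitution $\xi=s^{-1/\mu}$ it is the Fourier transform of an integrable function, evaluated at a nonzero multiple of $t$. It is therefore continuous in $t$, and by the Riemann--Lebesgue lemma it tends to $0=a_n(r,\w_\infty)$ as $t\to\infty$.
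\end{proof}

\begin{thebibliography}{9}

\bibitem{BCS} B.~Bieganowski, T.~Cie\'slak, J.~Siemianowski, \emph{Time-zero limits of Kaden's spirals and 2D Euler}, arXiv:2305.15356.

\bibitem{COPS} T.~Cie\'slak, K.~Oleszkiewicz, M.~Preisner, M.~Szuma\'nska, \emph{Kinetic energy represented in terms of moments of vorticity and applications}, J. Math. Fluid Mech. 21 (2019); arXiv:1711.07590.

\bibitem{CS} T.~Cie\'slak, M.~Szuma\'nska, \emph{A theorem on measures in dimension 2 and applications to vortex sheets}, J. Funct. Anal. 266 (2014); arXiv:1310.2666.

\bibitem{jamroz} G.~Jamr\'oz, \emph{Nonnegative measures belonging to $H^{-1}(\R^2)$}, arXiv:1412.5855.

\bibitem{kaden} H.~Kaden, \emph{Aufwicklung einer unstabilen Unstetigkeitsfl\"ache}, Ing.-Arch. 2 (1931), 140--168.

\bibitem{kalaj} D.~Kalaj, \emph{The $L^2$-norm of the Cauchy transform on circular annuli}, arXiv:2602.13734.

\bibitem{MS} J.~Miles, D.~F.~Shea, \emph{An extremal problem in value-distribution theory}, Quart. J. Math. Oxford (2) 24 (1973), 377--383.

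\bibitem{RT} L.~A.~Rubel, B.~A.~Taylor, \emph{A Fourier series method for meromorphic and entire functions}, Bull. Soc. Math. France 96 (1968), 53--96.

\bibitem{SS} E.~M.~Stein, R.~Shakarchi, \emph{Complex Analysis}, Princeton University Press, 2003.

\end{thebibliography}

\end{document}
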